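\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\centerline{\large\bf Exact Black Holes, Strings and Universes}\vskip4pt
\centerline{\large\bf with Dynamical Local Anisotropy}\vskip20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct exact solutions of the variational vacuum equation of Finsler
gravity with cosmological constant. Their nonlinear connection is determined
by the metric instead of being prescribed. They include a two-parameter
anisotropic deformation of every non-extremal rotating BTZ black hole and, in
every dimension $n\ge3$, stationary black holes whose horizon section is any
closed properly convex projective manifold. In four dimensions a horizon of
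genus $p\ge2$ carries $16p-15$ parameters. The same formula gives anisotropic
Kerr black strings and exponentially expanding Friedmann--Robertson--Walker
universes.
\end{abstract}

\section{Introduction}

In locally anisotropic (la) gravity the geometry depends on a direction $y$ as
well as on a point $x$. Vacaru \cite{v98} proposed la--versions of
Friedmann--Robertson--Walker (FRW) universes, three dimensional black holes and
string backgrounds, with a nonlinear connection (N--connection) prescribed by
hand. He noted that a self-consistent model must obtain the connections and the
metric from a closed system of equations. Later work with anholonomic frames
gave large families of off--diagonal metrics, parametrized by generating
functions and effective sources \cite{vlater}.

A closed variational theory is now available. Its only field is a Finsler
function $F(x,y)$, which determines the metric and the N--connection. Its vacuum
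equation is that of Pfeifer and Wohlfarth \cite{pw}, with the cosmological term
given in \cite{hvf}:
\begin{equation}\label{PW}
\boxed{\ \frac12\,g^{ij}\frac{\partial^2\Ric}{\partial y^i\partial y^j}
-\frac{n+2}{2}\,\frac{\Ric}{F^2}+\cP+\Lambda=0\ }
\end{equation}
Here $n$ is the dimension and $\cP$ is the Landsberg scalar defined below. We fix
the sign of $\Lambda$ so that it is positive for de Sitter space. For Lorentzian
metrics, \eqref{PW} is equivalent to the Einstein equations.

Few exact solutions of \eqref{PW} are known. The main ones are waves and related
metrics of Berwald type \cite{heefer}, Landsberg cosmologies \cite{unicorn,pv},
and spherically symmetric Berwald metrics \cite{vbp}. All of these have
$\cP=\Lambda=0$. The Finsler black holes of \cite{li} were obtained from a
different equation, $\Ric=\mathrm{const}\cdot F^2$. That condition does not imply
\eqref{PW}: the Kropina metrics which satisfy it with a nonzero constant solve
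\eqref{PW} for no value of $\Lambda$ \cite{hvf}. We know of no earlier
non-Lorentzian black hole solving \eqref{PW} in three or four dimensions. In
higher dimensions there are trivial ones, the Berwald products of a vacuum black
hole with a flat factor.

The purpose of this paper is to construct black holes solving \eqref{PW} in all
dimensions $n\ge3$, with $\Lambda<0$ and in general $\cP\ne0$, together with black
strings and universes. We use several earlier ideas. Warped Einstein--Finsler
metrics were studied in \cite{csz}. The exponential of an angle in our ansatz
resembles that in Asanov's Finsleroids \cite{asanov}, which, unlike our metrics,
are of Landsberg type. Curvature is computed by Foulon's commutator method
\cite{foulon}. Affine spheres were brought into Finsler relativity by Minguzzi
\cite{ming}, and flat space--times built on divisible cones appear in
\cite{ablondi}. Our identifications generalize those of \cite{btz,top}.

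Section 2 contains the geometric background and the construction of solutions.
It is applied to FRW universes in Section 3 and to black holes and strings in
Section 4. Section 5 gives conclusions and limitations.

\section{Finsler--Kaluza--Klein Solutions}

\subsection{Geometric background}

We follow the definition in \cite{pv}. A {\bf Finsler space--time} has in each
tangent space a connected open cone of future timelike vectors. On these cones $F$
is smooth, positive and homogeneous of degree one, and it tends to zero at their
boundary. The tensor $g_{ij}=\frac12\dot\partial_i\dot\partial_jF^2$, where
$\dot\partial_i=\partial/\partial y^i$, has signature $(+,-,\dots,-)$. Nonzero
vectors of the closed cone are called causal.

The geodesic spray $X=y^i\partial_i-2G^i\dot\partial_i$ defines the
{\bf N--connection} $N^j_i=\dot\partial_iG^j$ and the adapted frame
$\delta_i=\partial_i-N_i^j\dot\partial_j$. For a field $Y^i(x,y)$ put
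$$Y^H=Y^i\delta_i,\qquad Y^V=Y^i\dot\partial_i,\qquad
\nabla Y^i=XY^i+N^i_jY^j .$$
Then $\nabla g=0$ and
$$[X,Y^V]=-Y^H+(\nabla Y)^V,\qquad [X,Y^H]=(\nabla Y)^H+(RY)^V,$$
where $R$ is the curvature operator of the Jacobi equation $\nabla^2Y+RY=0$. One
has $Ry=0$ and $\Ric=\operatorname{tr}R$. The flag curvature is a constant $K$ if
$R=KF^2$ on $y^\perp$. Anti--de Sitter space has $K>0$ in this convention.

The horizontal part of $[X,[X,Y^V]]$ is $-2(\nabla Y)^H$. Hence $Y$ is parallel,
$\nabla Y=0$, exactly when this double commutator is vertical, and then
\begin{equation}\label{par}
Y^H=-[X,Y^V],\qquad (RY)^V=-[X,[X,Y^V]].
\end{equation}

The mean Cartan and mean Landsberg tensors are
$I_i=\dot\partial_i\log\sqrt{|\det g|}$ and $J=\nabla I$. The
{\bf Landsberg scalar} is \cite{pw,hvf}
$$\cP=g^{ij}\bigl(J_{i|j}-J_iJ_j+\dot\partial_j\nabla J_i\bigr),$$
where the bar is the horizontal Chern--Rund derivative, with coefficients
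$\Gamma^i_{jk}$. This scalar is a divergence with respect to the Liouville measure
$\varpi=|\det g|\,d^nx\,d^ny$:
\begin{equation}\label{div}
\cP=\dv_\varpi Z,\qquad Z=J^H+(\nabla J)^V ,
\end{equation}
with indices raised by $g$. Indeed, the standard identities
$\delta_i\log|\det g|=2\Gamma^j_{ji}$ and $\dot\partial_jN^j_i=\Gamma^j_{ji}+J_i$
give $\dv J^H=J^i{}_{|i}-J_iJ^i$. Also $\dot\partial_ig^{ij}=-2I^j$ gives
$\dv Y^V=\dot\partial_iY^i+2I_iY^i=g^{ij}\dot\partial_jY_i$ for every $Y$.

There is a further reason to use \eqref{PW} in place of the tensor equations
(2.6) of \cite{v98}. In vacuum those read
$\mathsf R_{\mu\nu}=(\frac12\mathsf R-\lambda)\mathsf G_{\mu\nu}$. For the one
dimensional fibers used there, the vertical Ricci component vanishes by
antisymmetry. So $\mathsf R=2\lambda$, then $\mathsf R_{\mu\nu}=0$, and finally
$\lambda=0$. That setting has no vacuum solution with a cosmological constant.

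\subsection{Seed metrics}

We shall add one dimension to a space $(\bar M,\bar F)$ of dimension
$m=n-1\ge2$. Denote its tangent vectors by $w$ and put
$$u=\bar F(x,w),\qquad \sigma=\sqrt{|\det\bar g|}.$$
On each tangent cone $\bar g=du^2-u^2h$, where $h$ is a metric on the indicatrix
$u=1$. Equivalently, the fiber Hessian of $u$ is $-uh$. We call a Finsler
space--time a {\bf seed} if
\begin{equation}\label{seed}
\overline{\Ric}=0,\qquad \bar J=0,\qquad \Delta_h\sigma=q\,\sigma
\quad\text{with $q$ constant}.
\end{equation}
The first two conditions hold automatically if $\bar F$ does not depend on $x$.
We use three classes of seeds.

(a) Every time oriented Ricci--flat Lorentzian metric is a seed with $q=0$.

(b) Let $\cC\subset\R^m$ be the cone over a bounded convex domain
$\Omega\subset\R^{m-1}$. By the theorem of Cheng and Yau \cite{cy} there is a
unique convex $\omega\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ with
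$$\det D^2\omega=(-\omega)^{-m-1},\qquad \omega|_{\partial\Omega}=0.$$
The function $\bar F(w^0,w')=-w^0\omega(w'/w^0)$ on $\cC$ has
$\sigma^2=(-\omega)^{m+1}\det D^2\omega=1$, so it is a seed with $q=0$. By
uniqueness it is invariant under all linear automorphisms of $\cC$ of determinant
$\pm1$.

(c) On the positive orthant let $\bar F=\prod_k(w^k)^{\theta_k}$, with
$\theta_k>0$ and $\sum\theta_k=1$. In the variables $s_k=\log w^k$ the indicatrix
is the hyperplane $\sum\theta_ks_k=0$. On it $h=\sum\theta_k\,ds_k^2$ and
$\sigma=\mathrm{const}\cdot e^{-\sum s_k}$. This is a seed with
$$q=\Bigl|\sum ds_k\Bigr|_h^2=\sum\theta_k^{-1}-m^2 .$$

\subsection{The solutions}

The new coordinate $r$ is spacelike ($\epsilon=1$) or timelike ($\epsilon=-1$).
The data in the two cases are as follows.
\begin{itemize}
\item $\epsilon=1$: $\bar F$ is a seed, $\beta\in\R$, and $c(\varphi)=\cos\varphi$
with $|\varphi|<\pi/2$.
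\item $\epsilon=-1$: $\bar F$ is the norm of a Ricci--flat Riemannian metric,
$|\beta|<1$, and $c(\varphi)=\sinh\varphi$ with $\varphi>0$. Here \eqref{seed}
holds with $q=0$, and $h$ is negative definite.
\end{itemize}
Put $t=-c'/c$ and $b=\epsilon+\beta^2$. In both cases $h/b$ is positive definite,
and
$$c''=-\epsilon c,\qquad c'^2+\epsilon c^2=1,\qquad t'=c^{-2}=\epsilon+t^2 .$$
For a vector $y=(w,v)$ tangent to $\bar M\times\R$, where $v=\dot r$, define $F$
and an auxiliary angle $\varphi$ by
\begin{equation}\label{ans}
\boxed{\ F=u\,e^{\beta\varphi-r}c(\varphi),\qquad
\frac{e^rv}{u}=e^{\beta\varphi}\bigl(\beta c(\varphi)-c'(\varphi)\bigr)\ }
\end{equation}
The last expression has derivative $b\,c\,e^{\beta\varphi}\neq0$. So $\varphi$ and
$F$ are smooth functions on the cone
\begin{equation}\label{cone}
-u/a<e^rv<au\quad(\epsilon=1),\qquad\qquad 0<u<-e^rv\quad(\epsilon=-1),
\end{equation}
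where $a=e^{\pi\beta/2}$. For $\beta=0$ we get $F^2=\epsilon(e^{-2r}u^2-v^2)$.

\medskip\noindent{\bf Theorem 1.} {\it The function \eqref{ans} has Lorentzian
signature on \eqref{cone}, and
$$\Ric=\epsilon mF^2,\qquad \cP=m^2\beta^2+bq .$$
For every $\ell>0$ the function $\ell F$ solves \eqref{PW} with
\begin{equation}\label{Lam}
\Lambda\ell^2=-\epsilon\,\frac{m(m-1)}2-m^2\beta^2-bq .
\end{equation}
For $\epsilon=1$ it defines a Finsler space--time. If $\bar R=0$, its flag
curvature is $\epsilon/\ell^2$. If $\beta\ne0$ or $\bar I\not\equiv0$, then
$J\not\equiv0$, so the solution is not Lorentzian, Berwald or Landsberg.}

\medskip\noindent{\bf Proof.} Multiplying $F$ by $\ell$ divides the first three
terms of \eqref{PW} by $\ell^2$, so we take $\ell=1$. As coordinates on the cones
we use $(\xi,r,\varphi,F)$, where $\xi=(x,w/u)$ lies in the unit bundle of
$\bar F$. Let $\bar X$ be the geodesic field on that bundle. It preserves the
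Liouville measure $d\bar\mu=\sigma\,d^mx\,\mathrm{vol}_h$. The ansatz becomes
$$u=fF,\qquad v=(\beta+t)F,\qquad f=e^{r-\beta\varphi}/c .$$

{\it Metric and measure.} Differentiation in a fixed tangent space gives
$$du/u=dF/F+(t-\beta)\,d\varphi,\qquad dv=(\beta+t)\,dF+Fc^{-2}d\varphi .$$
It follows that $du\wedge dv=bu\,dF\wedge d\varphi$ and
\begin{equation}\label{der}
F_u=\frac{F}{bc^2u}=\frac{e^{\beta\varphi-r}}{bc},\qquad
F_v=\frac{\beta-t}{b},\qquad bF\,d\varphi=dv-\frac vu\,du .
\end{equation}
The fiber Hessian of $F$ is $dF_u\,du+dF_v\,dv-uF_uh$, and
$$dF_u\,du+dF_v\,dv=\frac{d\varphi}{bc^2}\Bigl(\frac vu\,du-dv\Bigr)
=-\frac F{c^2}\,d\varphi^2 .$$
Therefore
\begin{equation}\label{g}
g=dF^2-\frac{F^2}{c^2}\Bigl(d\varphi^2+\frac hb\Bigr),
\end{equation}
which is Lorentzian. For $\epsilon=1$ the boundary of the cone consists of
vectors with $u=0$ or $\varphi=\pm\pi/2$, and $F$ tends to zero there.

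The fiber volume element of \eqref{g} is a constant multiple of
$(F/c)^m dF\,d\varphi\,\mathrm{vol}_h$. We compare it with
$\sigma\,d^mw\,dv=|b|\,u^m dF\,d\varphi\,\mathrm{vol}_h$ and obtain, up to constant
factors,
\begin{equation}\label{vol}
\sqrt{|\det g|}=\sigma\,e^{m(\beta\varphi-r)},\qquad
\varpi=\bigl(Fe^{\beta\varphi-r}/c\bigr)^m dF\,d\varphi\,dr\,d\bar\mu .
\end{equation}

{\it Geodesics.} We claim that the spray is
$$X=FX_0,\qquad X_0=f\bar X+(\beta+t)\partial_r+\partial_\varphi .$$
Along an integral curve of this field $\dot x=w$, $\dot r=v$, $F$ is constant, and
$x$ traces a geodesic of $\bar F$. By \eqref{der},
$$XF_u=0,\qquad XF_v=-\frac F{bc^2}=-uF_u=\frac{\partial F}{\partial r}\Big|_{x,w,v}.$$
The first relation reduces the Euler--Lagrange equations of $F$ for $x$ to those
of $\bar F$. The second is the equation for $r$. Since $g$ is nondegenerate, the
claim follows.

{\it Curvature.} We use $\partial_rf=f$, $\partial_\varphi f=(t-\beta)f$ and
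$X_0(cf)=tcf$. First,
\begin{equation}\label{A}
A:=[X_0,c\,\partial_\varphi]=-c(t-\beta)f\bar X-c^{-1}\partial_r+c'\partial_\varphi .
\end{equation}
The components of $[X_0,A]$ along $\bar X$, $\partial_r$ and $\partial_\varphi$ are
\begin{align*}
-X_0\bigl(c(t-\beta)f\bigr)-Af
&=-f\bigl(tc(t-\beta)+c^{-1}\bigr)+f\bigl(c^{-1}+tc(t-\beta)\bigr)=0,\\
-X_0(c^{-1})-At&=c'c^{-2}-c'c^{-2}=0,\\
X_0c'&=-\epsilon c .
\end{align*}
By \eqref{par}, $c\,\partial_\varphi$ is the vertical lift of a parallel field on
which $R=\epsilon F^2$.

Next let $W$ be the vertical lift, on the unit bundle of $\bar F$, of a parallel
field orthogonal to $w$. Parallel transport provides local frames of $m-1$ such
fields. We find
\begin{align}
[X_0,cW]&=c'W+cf[\bar X,W],\label{W}\\
[X_0,[X_0,cW]]&=c''W+(c'+tc)f[\bar X,W]+cf^2[\bar X,[\bar X,W]]\nonumber\\
&=-c\,(\epsilon+f^2\bar R)W.\nonumber
\end{align}
So $cW$ is also the lift of a parallel field, and on these fields
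$R=F^2(\epsilon+f^2\bar R)$. Together with the previous one they span $y^\perp$.
Hence $\Ric=\epsilon mF^2$, and $K=\epsilon$ if $\bar R=0$.

{\it Landsberg scalar.} Let $W_0=\operatorname{grad}_h\log\sigma=-\bar I^{\,V}$.
Since $\bar J=0$, formula \eqref{W} applies to $W_0$. The field $I^V$ is the fiber
gradient of $\log\sqrt{|\det g|}$. By \eqref{g} and \eqref{vol},
$$I=-\frac c{F^2}\,Y,\qquad Y^V=c\,(m\beta\,\partial_\varphi+bW_0).$$
We have just shown that $Y$ is parallel. Thus $J=-c'Y/F$ and
$\nabla J=\epsilon cY$, which proves the statement about $J$. Now \eqref{par},
\eqref{A} and \eqref{W} give
\begin{align*}
Z&=c'[X_0,Y^V]+\epsilon cY^V\\
&=m\beta(\partial_\varphi+t\partial_r)+bW_0
+cc'f\bigl(b[\bar X,W_0]-m\beta(t-\beta)\bar X\bigr).
\end{align*}
With respect to $\bar\mu$ we have $\dv\bar X=0$ and
$\dv W_0=\Delta_h\sigma/\sigma=q$, whence $\dv[\bar X,W_0]=\bar Xq=0$. The
coefficients of the last term of $Z$ do not depend on $\xi$, so that term has no
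divergence. By \eqref{div} and \eqref{vol},
$$\cP=m\beta\bigl(m(\beta+t)-mt\bigr)+bq=m^2\beta^2+bq .$$
For $\Ric=\epsilon mF^2$ the first two terms of \eqref{PW} add up to
$\epsilon m(n-2)/2$. This gives \eqref{Lam}. \hfill$\Box$

\section{Anisotropic Friedmann--Robertson--Walker Universes}

Take $\epsilon=-1$ and the Euclidean metric on $\R^3$. Put $H=(1-\beta)/\ell$ and
$\tau=-r/H$. After a constant rescaling of $x$ the solution reads
\begin{equation}\label{frw}
\ell F=\frac{(1-\beta)\,\dot\tau}{\coth\varphi-\beta},\qquad
\frac{e^{H\tau}|\dot x|}{\dot\tau}
=\frac{e^{-\beta\varphi}}{\cosh\varphi-\beta\sinh\varphi}.
\end{equation}
It is invariant under spatial rotations and translations. Its light cones, reached
as $\varphi\to0$, are those of the flat FRW metric with scale factor $e^{H\tau}$.

The comoving direction $\dot x=0$ is the limit $\varphi\to\infty$, where $\ell F$
tends to $\dot\tau$. Elsewhere $\ell F<\dot\tau$. So comoving observers maximize
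proper time, and $\tau$ is their clock. For $\beta\neq0$ the equation is asserted
only off this one direction, which is also singular in the Landsberg cosmology of
\cite{unicorn}.

Equation \eqref{Lam} becomes an exact Friedmann law,
\begin{equation}
\Lambda=3H^2\,\frac{1-3\beta^2}{(1-\beta)^2},\qquad |\beta|<1 .
\end{equation}
For $\beta=0$ this is de Sitter space. For $\beta^2=1/3$ the universe inflates at
an arbitrary rate with $\Lambda=0$, and for $\beta^2>1/3$ it inflates with
$\Lambda<0$. Exponential expansion without $\Lambda$ was found earlier in
\cite{friedmann}. Formula \eqref{frw} gives a closed form for every value of
$\Lambda$.

\section{Anisotropic Black Holes and Strings}

From now on $\epsilon=1$ and $z=e^r$. The causal vectors satisfy
$-u/a\le\dot z\le au$. As a function of $(x,w,\dot z)$, the product $zF$ does not
depend on $z$, so $z=0$ is a conformal boundary.

\subsection{Event horizons}

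Let $\bar F$ be a seed of class (b) or (c), with cone $\cC$. Let $\Gamma$ be a
group of linear automorphisms of $\cC$ with $\bar F\circ\gamma=\chi(\gamma)\bar F$
for some numbers $\chi(\gamma)>0$. Assume that $\Gamma$ acts freely and properly
discontinuously on the rays of $\cC$, with compact quotient $\Sigma$. Define
$$M=\bigl((-\cC)\times\R_+\bigr)/\Gamma,\qquad
\gamma(x,z)=(\gamma x,\chi(\gamma)z),$$
and put $T=\bar F(-x)$ and $\rho=T/z$. The conformal boundary is
$\cI=((-\cC)\times\{0\})/\Gamma\cong\R\times\Sigma$.

\medskip\noindent{\bf Theorem 2.} {\it For every $\beta\in\R$ and $\ell>0$,
$(M,\ell F)$ is a Finsler space--time solving \eqref{PW} with $\Lambda<0$. It is a
stationary black hole in the following sense.
\begin{enumerate}
\item A point can send a causal curve to $\cI$ if and only if $\rho>a$. The event
horizon is the smooth hypersurface $\{\rho=a\}\cong\R\times\Sigma$.
\item The complete Killing field $\zeta=-x^k\partial_k-z\partial_z$ is timelike
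outside the horizon. On the horizon it is null and tangent.
\item The supremum of the proper times of timelike curves inside the horizon is
$\ell(\pi/2+\arctan\beta)$.
\end{enumerate}}

\noindent{\bf Proof.} The quantities $u/z$, $\dot z/z$ and $\rho$ are invariant
under $\Gamma$ and under dilations of $(x,z)$, and these two actions commute. So
$F$, $\rho$ and $\zeta$ descend to $M$, and $\zeta$ is Killing and tangent to the
level sets of $\rho$. Theorem 1 gives the field equation, with $\Lambda<0$ because
$q\ge0$. The vector $\zeta$ has $u=T$ and $\dot z=-z$, which proves (2).

The function $\bar F$ is concave and homogeneous. Along a causal curve lifted to
$(-\cC)\times\R_+$ we therefore have
\begin{equation}\label{T}
-\dot T=d\bar F_{-x}(w)\ge\bar F(w)=u .
\end{equation}
Since $a\dot z\ge-u$, the function $T-az$ does not increase. It is positive on
$\cI$, so a curve reaching $\cI$ starts at $\rho>a$. Conversely, from a point with
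$\rho>a$ the null ray $s\mapsto((1-s)x,\ z-sT/a)$ reaches $\cI$ at $s=a/\rho<1$.
This proves (1).

For $0<\rho<a$ define $\psi\in(-\pi/2,\arctan\beta)$ by
$$\rho=e^{-\beta\psi}(\beta\cos\psi-\sin\psi),\qquad
d\rho/d\psi=-b\,e^{-\beta\psi}\cos\psi<0 .$$
As $F$ is concave and homogeneous in $(u,v)$, it lies below its differential
\eqref{der} taken at $\varphi=\psi$. With \eqref{T} this gives
$$F\le\frac{e^{\beta\psi}}{b\cos\psi}\,\frac{u+\rho\dot z}{z}
\le-\frac{e^{\beta\psi}}{b\cos\psi}\,\dot\rho=\dot\psi .$$
Equality holds on the curves with $w$ proportional to $-x$ and $\varphi=\psi$,
which cross the whole range of $\psi$. This proves (3). \hfill$\Box$

\subsection{Three dimensional la--black holes}

Choose $0<\theta<1$ and $|r_-|<r_+$. Let $\bar F=(w^1)^\theta(w^2)^{1-\theta}$,
and let $\Gamma$ be generated by
$$\gamma=\operatorname{diag}\bigl(e^{2\pi(r_++r_-)/\ell},\
e^{-2\pi(r_+-r_-)/\ell}\bigr).$$
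This map translates $\log(w^1/w^2)$, so $\Sigma$ is a circle. Theorem 2 gives
black holes with
\begin{equation}
\Lambda\ell^2=3-\frac{1+\beta^2}{\theta(1-\theta)} .
\end{equation}
They have no closed causal curves, because the $\Gamma$--invariant function
$(-x^1)^{r_+-r_-}(-x^2)^{r_++r_-}$ strictly decreases along causal curves.

For $\beta=0$ and $\theta=1/2$, put $x^{1,2}=-Te^{\pm\vartheta}$ and
$\eta=-\log(T+z)$. The metric is then
\begin{equation}\label{EF}
ds^2=\ell^2\bigl[(\rho^2-1)\,d\eta^2-2\,d\eta\,d\rho-\rho^2d\vartheta^2\bigr],
\end{equation}
and $\gamma$ shifts $(\eta,\vartheta)$ by $(-2\pi r_-/\ell,\ 2\pi r_+/\ell)$. The
substitution
$$\rho^2=\frac{\hat r^2-r_-^2}{r_+^2-r_-^2},\qquad
\eta-\int\frac{d\rho}{\rho^2-1}=\frac{r_+\hat t}{\ell^2}-\frac{r_-\hat\phi}\ell,
\qquad \vartheta=\frac{r_+\hat\phi}\ell-\frac{r_-\hat t}{\ell^2}$$
turns it into the BTZ metric \cite{btz} with mass $(r_+^2+r_-^2)/\ell^2$ and
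angular momentum $2r_+r_-/\ell$, in the ingoing chart with $\hat r>|r_-|$.

Thus every non-extremal BTZ black hole has a deformation with two anisotropy
parameters $(\beta,\theta)$, and $\ell$ can be adjusted to keep $\Lambda$ fixed.
No change of coordinates removes the anisotropy, since the invariant
$\cP/K=(1+\beta^2)/(\theta(1-\theta))-4$ vanishes only at the BTZ values.

\subsection{Four and higher dimensions}

Let $\Sigma=\Omega/\Gamma$ be any closed properly convex projective manifold of
dimension $n-2$. Lift $\Gamma$ to the matrices of determinant $\pm1$ preserving
the cone over $\Omega$, and take the seed (b). Theorem 2 applies with $\chi=1$.
Hence {\it every such $\Sigma$ is the horizon section of a vacuum la--black hole,
for every $\beta$ and every $\Lambda<0$.} When $\Omega$ is an ellipsoid and
$\beta=0$ we recover the massless hyperbolic black hole \cite{top}, which is
\eqref{EF} with $d\vartheta^2$ replaced by a hyperbolic metric.

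For $n=4$ these solutions have $\Lambda\ell^2=-3(1+3\beta^2)$. The convex
projective structures on a closed orientable surface of genus $p\ge2$ form a cell
of dimension $16p-16$ \cite{goldman}. With $\beta$ we obtain $16p-15$ parameters at
fixed $\Lambda$, while the Lorentzian members have $6p-6$.

These parameters are essential. If $\Omega$ is not an ellipse, then
$\partial\Omega$ is not $C^2$, $\Gamma$ acts minimally on it, and the projective
automorphism group of $\Omega$ is discrete \cite{benoist}. So no arc of
$\partial\Omega$ is $C^2$. The light cone is smooth where $\dot z\neq0$, and its
transversal section $\dot z=0$ is $\partial\cC$. It therefore fails to be $C^2$
exactly along $\partial\cC\times\{0\}$, and a single light cone determines $\Omega$
up to a projective map. The genus fixes the index of $\Gamma$ in the finitely
generated automorphism group of $\Omega$, which leaves finitely many choices.
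Finally, $\cP/K=9\beta^2$ determines $\beta$ up to sign.

The seeds (c) give elementary solutions with toroidal horizons. Here $\Gamma$ is
a lattice in the group of positive diagonal matrices preserving $\bar F$. The
simplest four dimensional example is
$$F^2=\frac{(\dot x^1\dot x^2\dot x^3)^{2/3}-\dot z^2}{z^2},\qquad\Lambda=-3,$$
with horizon $z^3=-x^1x^2x^3$.

\subsection{La--black strings}

Take a seed of class (a), for instance the Kerr metric. Theorem 1 gives a
solution in one more dimension with $\Lambda\ell^2=-m(m-1)/2-m^2\beta^2$. By
\eqref{cone} its causal curves project to causal curves of the seed, and every
causal curve of the seed lifts at constant $z$. So the set of points which cannot
signal to the asymptotic region of the seed is the product of its black hole
region with the $z$ axis.

For $\beta=0$ and the Schwarzschild seed this is the black string of \cite{chr}.
For $\beta\ne0$ it is not of Landsberg type. The flag curvature is not constant,
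because $R$ contains the tidal operator $\bar R$ of the seed.

\section{Conclusions}

The ansatz \eqref{ans} gives exact universes, black holes and black strings in
which the N--connection comes from a solution of the vacuum equation. It solves
\eqref{PW} because its Landsberg scalar is constant, although in general not zero,
and so only shifts the relation between curvature and $\Lambda$.

The results have the following limitations. The black holes are smooth on all
timelike vectors, including those at the horizon, but $F^2$ is in general not
smooth on the light cone. The definition of \cite{pv} allows this, while some
stricter definitions do not. The black holes of Theorem 2 have constant flag
curvature, as BTZ does, and we have not found a four dimensional solution with a
Schwarzschild mass term. The black strings solve the gravitational equation only,
and their embedding into supergravity is left open.

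\end{document}
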